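\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ol}{\overline}
\newcommand{\Hinf}{H^\infty}
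\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The corona problem for multipliers on varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximal ideal space of the algebra $\M_V$ of Drury-Arveson multipliers on an arbitrary variety $V$ in a finite dimensional ball. It is governed by a single function, the distance from the normalized kernel at a point to the span of the kernels of $V$. In particular, the corona theorem holds for $\M_V$ if and only if $V$ has the weak embedding property. This extends a theorem of Gorkin, Mortini and Nikolski from the disc to every dimension. We deduce that the corona theorem holds on every algebraic variety, whatever its singularities and however it meets the sphere. The main tool is a version of Carleson's contours for Drury-Arveson space.
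\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

Let $d<\infty$, let $\H_d$ be Drury-Arveson space on the unit ball $\bB_d$, with kernel functions $k_w(z) = (1-\ip{z,w})^{-1}$, and let $\M_d$ be its multiplier algebra. For a nonempty set $V \subset \bB_d$, let $J_V$ be the ideal of multipliers vanishing on $V$, and put
\[
 \H_V = \ol{\operatorname{span}}\{k_v : v \in V\}, \qquad \M_V = \M_d|_V \cong \M_d/J_V .
\]
The set $V$ is a \emph{variety} if it is the common zero set of $J_V$. The algebras $\M_V$ are the multiplier algebras of the irreducible complete Pick spaces of finite embedding dimension \cite{AM}.

Work on the classification of these algebras \cite{DHS,DRS,KMS,SS} goes through the character space $M(\M_V)$. Evaluation at the coordinate functions gives a map $\pi: M(\M_V) \to \ol{\bB_d}$, and the characters over the open ball are the evaluations at points of the variety \cite{DRS}. The characters over the sphere are far more numerous and are poorly understood. The first question about them is the corona problem: is $V$ dense in $M(\M_V)$? Equivalently, if $f_1,\dots,f_n \in \M_V$ and $\sum|f_i|$ is bounded below on $V$, can one solve $\sum f_ig_i = 1$ in $\M_V$?

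For $V = \bD$ this is Carleson's theorem \cite{Car}. For the whole ball it is the following result, which is \cite[Theorem 2]{CSW} combined with the Toeplitz corona theorem \cite[Theorem 8.57]{AM}. A \emph{column} is a multiplier from $\H_d$ into $\H_d \otimes \ell^2$, and $|\cdot|$ denotes the Euclidean norm.

\begin{thm}[Costea-Sawyer-Wick] \label{T:CSW}
Let $(f_i)_{i\ge1}$ be a column of norm at most $1$ such that $|f(z)| \ge c > 0$ on $\bB_d$. Then there is a column $(g_i)_{i\ge1}$ of norm at most $C(d,c)$ such that $\sum f_ig_i = 1$.
\end{thm}

The answer is also positive for the smoothly embedded discs and finite Riemann surfaces of \cite{APV,ARS,KMS}, because there $\M_V = \Hinf(V)$. But Davidson, Hartz and Shalit \cite[Theorem 5.2]{DHS} showed that this equality can fail even for a rational disc in $\bB_2$. Moreover, the corona theorem does not pass to all quotients. In one variable the obstruction was identified in \cite{GMN}. We write $\dist$ for the pseudohyperbolic distance.

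\begin{thm}[Gorkin-Mortini-Nikolski] \label{T:GMN}
Let $B$ be a Blaschke product with simple zeros and zero set $V$. Then $V$ is dense in $M(\Hinf/B\Hinf)$ if and only if $|B|$ is bounded below on $\{z : \dist(z,V) \ge \ep\}$ for every $\ep>0$.
\end{thm}

The natural substitute for $|B|$ in the ball is
\[
 \Theta_V(z) = \sup\{ |g(z)| : g \in J_V,\ \|g\|_M \le 1 \} ,
\]
where $\|\cdot\|_M$ is the multiplier norm. By the Pick property, this is the distance from $k_z/\|k_z\|$ to $\H_V$. Our main result says that $\Theta_V$ decides every Bezout equation on $V$. No regularity is assumed.

\begin{thm} \label{T:main}
Let $V \subset \bB_d$, and let $f = (f_1,\dots,f_n)$ be a tuple in $\M_d$. There are $g_1,\dots,g_n \in \M_d$ with $\sum f_ig_i = 1$ on $V$ if and only if
\[
 \inf_{z\in\bB_d} \big( |f(z)| + \Theta_V(z) \big) > 0 .
\]
If $\|f_i\|_M \le 1$ and the infimum is at least $2c$, then one can take $\|g_i\|_M \le C(d,n,c)$, independently of $V$.
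\end{thm}

Following \cite{GMN}, we say that $V$ has the \emph{weak embedding property} if $\Theta_V$ is bounded below on $\{z : \dist(z,V) \ge \ep\}$ for every $\ep>0$. We regard $M(\M_V)$ as the set of characters of $\M_d$ that annihilate $J_V$.

\begin{thm} \label{T:spectrum}
Let $V$ be a variety in $\bB_d$.
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item $M(\M_V)$ consists of the limits in $M(\M_d)$ of nets $(z_\alpha)$ in $\bB_d$ with $\Theta_V(z_\alpha) \to 0$.
\item $\pi(M(\M_V)) = \{ x \in \ol{\bB_d} : \liminf_{z\to x} \Theta_V(z) = 0\}$.
\item $V$ is dense in $M(\M_V)$ if and only if $V$ has the weak embedding property.
\end{enumerate}
\end{thm}

The criterion asks for one function at one point at a time, and this can be easy to supply.

\begin{thm} \label{T:algebraic}
Let $V$ be the intersection of $\bB_d$ with any algebraic subset of $\bC^d$. Then $V$ is dense in $M(\M_V)$.
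\end{thm}

The closest earlier results in several variables concern the image of $\pi$ rather than its fibers. Conditions ensuring that $\pi(M(\M_V)) = \ol V$ appear in \cite[Remark 2.9]{DHS} and \cite[Corollary 5.4]{KMS}. Following Gleason, Richter and Sundberg \cite{GRS}, the Taylor spectrum of a quotient of the $d$-shift was described by Clou\^atre and Timko \cite{CT} and by Didas, Eschmeier, Hartz and Scherer \cite{DEHS}, in terms of the approximate zero sets of the functions in the ideal.

When $d=1$, Theorem~\ref{T:main} is Carleson's theorem applied to $(f,B)$. For $d \ge 2$ it is still true that $\Theta_V = |\Phi|$ for a sequence $\Phi$ in $J_V$ \cite{MT}. However $\Phi$ is bounded only as a \emph{row}, whereas Theorem~\ref{T:CSW} requires a column. In general no column in $J_V$ is bounded below where $\Theta_V$ is, not even for a flat disc in $\bB_2$ (Remark~\ref{R:row}). Our task is to construct, with the help of $f$, a column in $J_V$ that is bounded below where $|f|$ is small.

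Sections~\ref{S:estimates} and \ref{S:capacity} contain the function theory and potential theory that we need. In Section~\ref{S:contours} we separate the level sets of a tuple of multipliers by a smooth analogue of a Carleson contour, at the cost of a set of small capacity. In Section~\ref{S:formula} we convert a contour lying in $\{\Theta_V \ge c\}$ into a holomorphic function vanishing on $V$. For $d\ge2$ the contour is too large for a direct estimate of the norm of this function. The remedy is Theorem~\ref{T:restriction}, which bounds norms in $\H_V$ by the capacity of $\{\Theta_V < c\}$. Theorem~\ref{T:main} is proved in Section~\ref{S:bezout}, and its consequences in Section~\ref{S:corona}.

Our constants depend on $d$, and we make no claim for $d = \infty$. In that case a corona can occur even for a rotationally invariant disc \cite{AHMR}.

\section{Two estimates in Drury-Arveson space} \label{S:estimates}

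The norm of $\H_d$ is written $\|\cdot\|$. The constants implicit in $\lesssim$ and $\approx$ depend only on $d$ and on the parameters and implicit constants in the hypotheses. They never depend on $V$, or on the parameter called $L$. Put
\[
 \delta_w = 1-|w|^2, \qquad \ell_w(z) = 1-\ip{z,w}, \qquad b_w = \delta_w/\ell_w, \qquad \rho(z,w) = |\ell_w(z)| ,
\]
and
\[
 \Delta(z,w) = \frac{\rho(z,w)^2}{\delta_z\delta_w} = \frac1{1-\dist(z,w)^2} .
\]

We use some standard facts from \cite[Chapters 2 and 5]{Rudin}. The function $\rho^{1/2}$ satisfies the triangle inequality, $\Delta(x,z) \le 4\Delta(x,w)\Delta(w,z)$, and
\begin{equation} \label{E:real}
 2\re \ell_w(z) = \delta_z + \delta_w + |z-w|^2 .
\end{equation}
Also $\rho(tz,w) \approx 1-t+\rho(z,w)$ for $0 \le t \le 1$. Let $P_w$ be the projection onto $\bC w$, and put $A_w = \delta_w^{-1}P_w + \delta_w^{-1/2}P_w^\perp$. The involution of the ball exchanging $0$ and $w$ satisfies
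\begin{equation} \label{E:mobius}
 \phi_w(z) = b_w(z) A_w(w-z), \qquad
 \ell_{\phi_w(x)} \circ \phi_w = \frac{b_w \ell_x}{\ell_x(w)} \quad (x \in \ol{\bB_d}).
\end{equation}
Automorphisms act isometrically on $\M_d$. So the last function, and in particular $b_w$, has multiplier norm at most $2$.

Gradients and norms of forms are always taken in the invariant metric, in which a vector $\xi$ at $w$ has length $|A_w\xi|$. By \eqref{E:real},
\begin{equation} \label{E:gradl}
 |\nabla \ell_w(z)| \lesssim \big(\delta_z \rho(z,w)\big)^{1/2} .
\end{equation}
Let $d\tau = \delta^{-d-1}dv$ be the invariant measure. The part of the sphere where $\rho(\cdot,x) \le t$ has area $\lesssim t^d$. Hence, for $\beta>\alpha>d$,
\begin{gather}
 \int_{\rho(w,x)\le t} \delta_w^\alpha \,d\tau(w) \lesssim t^\alpha, \qquad
 \int \frac{\delta_w^\alpha}{\rho(w,x)^\beta}\,d\tau(w) \lesssim \delta_x^{\alpha-\beta}, \label{E:int}\\
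 \int_{t/2<\delta_w\le t} |b_w(x)|^\alpha \,d\tau(w) \lesssim \min(1,t/\delta_x)^{\alpha-d} . \label{E:layer}
\end{gather}
Let $R = \sum z_j\partial_j$ and $D = \prod_{j=0}^{d-1}(R+d+2+j)$. Comparing norms of monomials gives
\begin{equation} \label{E:norm}
 \|h\|^2 \approx \int |\delta^d Dh|^2 \,\delta\,d\tau .
\end{equation}

We fix $s = 5d+4$ for the whole paper. For a bounded measurable function $a \ge 0$, put
\[
 \N_\alpha a(z) = \int a(w) |b_w(z)|^\alpha \,d\tau(w), \qquad \N = \N_s .
\]
In the applications $a$ is the gradient of a cutoff function, and $\N a(z)$ roughly counts the transitions of the cutoff along the radius to $z$. Our first estimate assembles a function from pieces.

\begin{lem} \label{L:synthesis}
If $\N a \le L$ on $\bB_d$, and $(h_w)$ is a measurable family in $\H_d$, then
\[
 \Big\| \int a(w)\, b_w^s h_w \,d\tau(w) \Big\|^2 \lesssim L \int a(w) \|h_w\|^2 \,d\tau(w) .
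\]
\end{lem}

\begin{proof}
The expression $b_w^{-n}D(b_w^n h)$ is a polynomial in $n$ of degree at most $d$. By Lagrange interpolation there are constants $c_j$ with $D(b_w^sh) = \sum_{j=0}^d c_j b_w^{s-j}D(b_w^jh)$. As $s-d \ge s/2$, the Cauchy-Schwarz inequality gives the pointwise bound
\[
 \Big| D\int a\, b_w^s h_w\,d\tau \Big|^2 \lesssim \N a \cdot \sum_{j=0}^d \int a\, |D(b_w^jh_w)|^2 \,d\tau .
\]
Now use \eqref{E:norm} and $\|b_w\|_M \le 2$.
\end{proof}

For a bounded holomorphic function $f$, define
\[
 \Omega_f(w) = \int \frac{|f(z)-f(w)|^{2d}}{\Delta(z,w)^{2d+1}} \,d\tau(z) = \int |f\circ\phi_w - f(w)|^{2d}\,\delta^d\,dv .
\]
The usual pointwise estimates in weighted Bergman spaces give the first two of the following inequalities, and the third follows from the second:
\begin{equation} \label{E:Omega}
\begin{gathered}
 |\nabla f(w)|^{2d} \lesssim \Omega_f(w), \qquad
 |f(z)-f(w)|^{2d} \lesssim (\Delta-1)\Delta^{2d}\,\Omega_f(w), \\
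 \Omega_f(z) \lesssim \Delta^{2d+1}\Omega_f(w), \qquad\text{where } \Delta = \Delta(z,w).
\end{gathered}
\end{equation}

\begin{lem} \label{L:besov}
If $f \in \H_d$ and $|f| \lesssim 1$, then
\[
 \int \Big( \Omega_f + \sum_{j=1}^d |\delta^jR^jf|^{2d/j} \Big) \delta\,d\tau \lesssim \|f-f(0)\|^2 .
\]
\end{lem}

\begin{proof}
Assume that $f(0)=0$. We have $f = \int \gamma(x) b_x^{d+2}\,d\tau(x)$, where $\gamma$ is a constant multiple of $\delta^dDf$. Indeed, after applying the injective operator $D$, this is the weighted Bergman formula for $Df$. Here $|\gamma| \lesssim 1$ and $\int|\gamma|^2\delta\,d\tau \lesssim \|f\|^2$. Put
\[
 T_j(z) = \int |\gamma(x)|\,|b_x(z)|^{d+2} \Big(\frac{\delta_z}{\rho(z,x)}\Big)^{j} d\tau(x) .
\]
Then $|\delta^jR^jf| \lesssim T_j$, and $|\nabla f| \lesssim T_{1/2}$ by \eqref{E:gradl}.

Let $q \ge 2$ and $jq \ge d$. Choose $\ep>0$ so that $\beta = jq-\ep(q-1) > d-1$. By \eqref{E:int}, $\int |b_x(z)|^{d+2}(\delta_z/\rho)^\ep d\tau(x) \lesssim 1$. So H\"older's inequality and \eqref{E:int} give
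\begin{align*}
 \int T_j^q \,\delta\,d\tau
 &\lesssim \iint |\gamma(x)|^q |b_x(z)|^{d+2} \Big(\frac{\delta_z}{\rho(z,x)}\Big)^{\beta} \delta_z \,d\tau(z)\,d\tau(x) \\
 &\lesssim \int |\gamma|^q\delta\,d\tau \lesssim \|f\|^2 .
\end{align*}
This handles the radial derivatives, and shows that $\int|\nabla f|^{2d}\delta\,d\tau \lesssim \|f\|^2$. By \cite[Theorem 2.16]{Zhu} and invariance,
\[
 \Omega_f(w) \approx \int|\nabla f(z)|^{2d}\Delta(z,w)^{-2d-1}d\tau(z) .
\]
Finally $\int\Delta(z,w)^{-2d-1}\delta_w\,d\tau(w) \lesssim \delta_z$, by \eqref{E:int}.
\end{proof}

Our second estimate concerns the \emph{local energy}
\[
 \E_f(w) = \big\| b_w^s \,(f-f(w))^{2d} \big\|^2 .
\]

\begin{lem} \label{L:energy}
Let $f\in\H_d$ with $|f|\lesssim1$. If $a \lesssim 1$ and $\N a \lesssim L$, where $L \ge 1$, then
\[
 \int a\,\E_f\,d\tau \lesssim L\,\|f-f(0)\|^2 .
\]
\end{lem}

\begin{proof}
Write $\rho = \rho(z,w)$, and note that $|R^ib_w^s| \lesssim |b_w|^s\rho^{-i}$. By the Leibniz rule, $\big|\delta^dD\big(b_w^s(f-f(w))^{2d}\big)\big|$ is dominated by a sum of terms
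\[
 |b_w|^s (\delta/\rho)^i\, |f-f(w)|^d \prod_\nu |\delta^{j_\nu}R^{j_\nu}f|, \qquad i+\sum_\nu j_\nu = d,\quad j_\nu\ge1 .
\]
We have $|f-f(w)|^d \lesssim |f-f(w)|^i$. By the arithmetic-geometric mean inequality with weights $i/d$ and $j_\nu/d$, each term is dominated by
\[
 |b_w|^s \Big( (\delta/\rho)^d|f-f(w)|^d + \sum_{j=1}^d|\delta^jR^jf|^{d/j} \Big) .
\]
Since $|b_w(z)|^{2s}(\delta_z/\rho)^{2d}\delta_z \lesssim \delta_w\Delta(z,w)^{-2d-1}$, \eqref{E:norm} yields
\[
 \E_f(w) \lesssim \delta_w\Omega_f(w) + \int|b_w|^{s}\sum_{j=1}^d|\delta^jR^jf|^{2d/j}\,\delta\,d\tau .
\]
Integrate against $a\,d\tau$ and apply Lemma~\ref{L:besov}.
\end{proof}

\section{Capacity} \label{S:capacity}

The real part of the Drury-Arveson kernel is positive, indeed at least $1/2$. This fact was exploited by Arcozzi, Rochberg and Sawyer \cite{ARS}, and it underlies the potential theory on the sphere of Chalmoukis and Hartz \cite{CH}. We need a version inside the ball.

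\begin{defn}
A finitely supported positive measure $\lambda$ on $\bB_d$ is \emph{admissible} if $\int|h|^2d\lambda \le \|h\|^2$ for all $h\in\H_d$. For $S \subset \bB_d$, put
\[
 [h]_S^2 = \sup_{\lambda \text{ admissible}} \int_S|h|^2\,d\lambda \qquad\text{and}\qquad \cp S = [1]_S^2 .
\]
\end{defn}

Clearly $[h]_S \le \|h\|$, capacity is subadditive, and $\cp\{z\} = \delta_z$. We have $\cp\{|h|\ge t\} \le t^{-2}\|h\|^2$, also for vector valued $h$. Testing an admissible measure on $k_{(1-t)x}$, or on $1$ if $t \ge 1$, gives
\begin{equation} \label{E:box}
 \int \frac{t}{(t+\rho(x,w))^2}\,d\lambda(w) \lesssim 1 \qquad (x\in\bB_d,\ t>0).
\end{equation}

Let $\|h\|_V$ be the norm of the projection of $h$ onto $\H_V$. This projection is the function of least norm that agrees with $h$ on $V$. The map $U_wh = \delta_w^{-1/2}b_w\,(h\circ\phi_w)$ is a unitary involution of $\H_d$. It follows that
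\begin{equation} \label{E:invariance}
 \|U_wh\|_V = \|h\|_{\phi_w(V)} \qquad\text{and}\qquad [U_wh]_S = [h]_{\phi_w(S)} .
\end{equation}

\begin{lem} \label{L:potential}
For every $S\subset\bB_d$ there is $y_S\in\H_d$ with $\re y_S \ge 1$ on $S$ and $\|y_S\|^2 \le 2\cp S$, such that
\[
 \|e^{-ty_S}\|_M \le 1 \quad\text{and}\quad \|1-e^{-ty_S}\| \le t\|y_S\| \qquad (t\ge0).
\]
If $S$ is finite, then $y_S = \int k_w\,d\lambda(w)$ for a positive measure $\lambda$ on $S$ of mass $\|y_S\|^2$, and $\re y_S \lesssim 1$ on $\bB_d$.
\end{lem}

\begin{proof}
Let $S$ be finite, and let $y$ be the function of least norm with $\re y\ge1$ on $S$. By Lagrange multipliers, $y = \int k_w\,d\lambda$ for a positive measure $\lambda$ on $S$, and $\re y = 1$ on $\supp\lambda$. Thus $\|y\|^2 = \lambda(S)$. The operators on $L^2(\lambda)$ with kernels $k$ and $\bar k$ are positive, and their sum has norm at most $2$ by Schur's test. So $\lambda/2$ is admissible and $\|y\|^2 \le 2\cp S$.

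Multiplication by $k_w$ has positive real part, being of the form $(I-T)^{-1}$ with $\|T\|<1$. Hence $\|e^{-ty}\|_M \le 1$. The other inequality follows from $1-e^{-ty} = y\int_0^te^{-ry}dr$. For general $S$, take a weak cluster point of the functions attached to its finite subsets.

It remains to bound $\re y$ when $S$ is finite. Given $x\in\bB_d$, choose $x'\in\supp\lambda$ minimizing $t = \rho(x,x')$. For $w\in\supp\lambda$ we have $t \le \rho(x,w)$ and $\rho(x',w)\le4\rho(x,w)$, while \eqref{E:real} gives $\re\ell_w(x) \le 3t+2\re\ell_w(x')$. Therefore
\[
 \re k_w(x) \lesssim \re k_w(x') + \frac{t}{(t+\rho(x,w))^2} .
\]
Integrate and use \eqref{E:box}.
\end{proof}

Next comes a strong type inequality. The argument is the classical one of Hansson \cite{Han}.

\begin{lem} \label{L:strong}
If $E\subset\bB_d$ is finite and $h\in\H_d$, then
\[
 \sum_{j\in\bZ}4^j\cp\big(E\cap\{|h|>2^j\}\big) \lesssim \|h\|^2 .
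\]
\end{lem}

\begin{proof}
By considering $\pm h$ and $\pm ih$, it suffices to treat the sets $E_j = E\cap\{\re h>2^j\}$. Let $y_j$ and $\lambda_j$ be given by Lemma~\ref{L:potential}, and put $m_j = \|y_j\|^2 \ge \cp E_j$. Since $\re\ip{y_i,y_j} = \int\re y_i\,d\lambda_j \lesssim m_j$, we have
\[
 \Big\|\sum_j2^jy_j\Big\|^2 \lesssim \sum_{i\le j}2^{i+j}m_j \lesssim \sum_j4^jm_j <\infty.
\]
On the other hand, $\sum4^jm_j \le \sum2^j\int\re h\,d\lambda_j \le \|h\|\,\|\sum2^jy_j\|$.
\end{proof}

The last lemma of this section is an analogue of L\'epingle's jump inequality for martingales \cite{Lep}. Let $J_\ep h(x)$ be the largest number of non-overlapping intervals $[t_1,t_2]\subset[0,1]$ with $|\re h(t_2x)-\re h(t_1x)|\ge\ep$.

\begin{lem} \label{L:jumps}
For $h\in\H_d$ and $n\ge1$, we have $\cp\{J_\ep h\ge n\} \lesssim \dfrac{\|h\|^2}{\ep^2n}$, with a constant independent of $n$ and $\ep$.
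\end{lem}

\begin{proof}
Let $\lambda$ be an admissible measure on this set, of mass $m$. For $x\in\supp\lambda$ choose a step function $\psi_x:[0,1]\to\{0,\pm1\}$, with at most $2n$ jumps, so that $\int_0^1\psi_x(t)\,\partial_t\re h(tx)\,dt\ge n\ep$. Put
\[
 y = \int\!\!\int_0^1\psi_x(t)\,\partial_tk_{tx}\,dt\,d\lambda(x) .
\]
Then $n\ep m \le \|h\|\,\|y\|$, so it is enough to prove that $\|y\|^2\lesssim nm$. Now $\|y\|^2 = \iint\re K\,d\lambda\,d\lambda$, where
\[
 K(x,x') = \int_0^1\!\!\int_0^1\psi_x(t)\psi_{x'}(t')\,\partial_t\partial_{t'}\frac1{1-tt'\ip{x,x'}}\,dt\,dt' .
\]

Fix $x,x'$, and put $r=\rho(x,x')$, $u=1-t$ and $u'=1-t'$. The mixed derivative is $O((r+u+u')^{-3})$. Replace $\psi_x$ and $\psi_{x'}$ by their constant values at $u=r/2$. The integral becomes $0$ or $\pm(k_{x'}(x)-1)$, whose real part is $O(\re k_{x'}(x))$.

The replacement changes $\psi_x$ only at those $u$ that are separated from $r/2$ by a jump $u_0$. The resulting error is $O(u_0/r^2)$ if $u_0\le r/2$, and $O(1/u_0)$ otherwise. In both cases it is $O(u_0/(u_0+r)^2)$. The same holds for $\psi_{x'}$. Therefore
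\[
 \re K(x,x') \lesssim \re k_{x'}(x) + \sum_{u_0}\frac{u_0}{(u_0+\rho(x,x'))^2} ,
\]
where the sum runs over the jumps of $\psi_x$ and of $\psi_{x'}$. The first term integrates to $\|\int k_x\,d\lambda\|^2\le m$. For a jump of $\psi_x$, integrate first in $x'$ using \eqref{E:box}, and symmetrically for a jump of $\psi_{x'}$. The sum contributes $O(nm)$.
\end{proof}

\section{Contours} \label{S:contours}

In the disc, Carleson's contours are closely related to the theorem of Varopoulos and Garnett that a bounded harmonic function is uniformly close to a smooth function whose gradient is a Carleson measure \cite[Chapter VIII]{Garnett}. Here is a version for $\H_d$. In place of a stopping time, we let the approximant follow the function along each radius, moving only when it falls more than $\ep$ behind.

\begin{prop} \label{P:approx}
Fix $\ep>0$. There are $r_0>0$ and $L_0\ge1$ with the following property. If $f\in\H_d$ and $|f|\le2$, then there is a real function $v\in C^1(\bB_d)$, constant on $r_0\bB_d$, such that $|\re f-v|\le2\ep$, $|\nabla v|\lesssim1$, and
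\[
 \cp\{\N_{s-1}|\nabla v|\ge L\} \lesssim \|f-f(0)\|^2/L \qquad (L\ge L_0).
\]
\end{prop}

\begin{proof}
Put $u=\re f$ and $\delta_r=1-r^2$. By the Schwarz lemma, $|\nabla f|\lesssim1$. Let
\[
 g(t)=C_0\operatorname{sgn}(t)\,(|t|-\ep)_+^{2d} ,
\]
where $C_0 = C_0(d,\ep)$ is so large that $g(2\ep)>\sup\delta_r|\partial_ru|$. For each unit vector $\zeta$, define $v(r\zeta)$ by
\[
 \delta_r\,\partial_rv = g(u-v), \qquad v(0)=u(0) .
\]
Write $e=u-v$. The choice of $C_0$ forces $|e|\le2\ep$. The function $v$ stays constant until $|u-u(0)|$ reaches $\ep$, and so it is constant on a fixed ball $r_0\bB_d$. It is $C^1$ because $g$ is.

We first estimate the gradient along one radius. Let $\dot u$ and $\dot v$ denote derivatives with respect to $\zeta$ in a unit direction tangent to the sphere. Then $\delta_r\partial_r\dot v=g'(e)(\dot u-\dot v)$ and $g'\ge0$. Hence
\[
 |\dot v(r)|\le\int_0^rg'(e)\,|\dot u|\,\frac{dt}{\delta_t} .
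\]
At radius $t$, a complex tangential unit vector has invariant length $\delta_t^{-1/2}$, and $i\zeta$ has length $\delta_t^{-1}$. By Young's inequality,
\[
 g'(e)|\nabla u|\lesssim\omega := |g(e)|+|\nabla f|^{2d} .
\]
It follows that, along each radius,
\begin{equation} \label{E:gradv}
 |\nabla v|\lesssim\omega+\A\omega, \quad\text{where}\quad
 \A W(r)=\int_0^r\Big(\frac{\delta_r}{\delta_t}\Big)^{1/2}W(t)\,\frac{dt}{\delta_t} .
\end{equation}
The operator $\A$ is bounded on $L^\infty$, and on $L^1([0,r_1],dr/\delta_r)$ uniformly in $r_1$. In particular $|\nabla v|\lesssim1$.

Next we compare different radii. Fix a point $x=|x|\xi$, where $|\xi|=1$, and put
\[
 W(r)=|g(e(r\xi))|+\Omega_f(r\xi), \qquad T=\rho(\zeta,\xi)/\delta_r .
\]
Since $g$ is nondecreasing, the differential equation gives
\[
 |v(r\zeta)-v(r\xi)|\le M:=\max_{t\le r}|u(t\zeta)-u(t\xi)| .
\]
We have $\Delta(t\zeta,t\xi)\le(1+T\delta_r/\delta_t)^2$. So by \eqref{E:Omega},
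\[
 M^{2d}\lesssim(1+T)^{4d+2}\max_{t\le r}\frac{\delta_r}{\delta_t}\Omega_f(t\xi)\lesssim(1+T)^{4d+2}(W+\A W)(r) .
\]
The last step uses the fact that $\Omega_f$ changes by a bounded factor over a bounded hyperbolic distance. The same bound holds for $|\nabla f(r\zeta)|^{2d}$, again by \eqref{E:Omega}. Since $|g(e(r\zeta))|\lesssim|g(e(r\xi))|+M^{2d}$, it holds for $\omega(r\zeta)$. As $T$ increases with $r$, \eqref{E:gradv} now gives
\[
 |\nabla v(r\zeta)|\lesssim(1+T)^{4d+2}(W+\A W+\A^2W)(r) .
\]

Finally we estimate $\N_{s-1}|\nabla v|(x)$. The region $|w|>|x|$ contributes $O(1)$, by \eqref{E:layer}. Elsewhere we use $|b_{r\zeta}(x)|\lesssim(1+T)^{-1}$, together with the fact that the integral of $(1+T)^{-d-1}$ over the sphere is $O(\delta_r^d)$. Since $s-1=(4d+2)+(d+1)$,
\[
 \N_{s-1}|\nabla v|(x)\lesssim1+\int_0^{|x|}W(r)\,\frac{dr}{\delta_r} .
\]

The first term of $W$ integrates to the variation of $v$ on the segment $[0,x]$. Each time that $v$ reverses direction, there is an interval on which $v$ is constant and $e$ crosses $[-\ep,\ep]$. As $v$ is bounded, the variation is $O(1+J_\ep f(x))$. By \eqref{E:Omega}, the integral of the second term is dominated by
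\[
 I(x)=\int\Omega_f(w)|b_w(x)|^2\,d\tau(w) .
\]
For admissible $\lambda$ we have $\int|b_w|^2d\lambda\le\delta_w$, so $\int I\,d\lambda\lesssim\|f-f(0)\|^2$ by Lemma~\ref{L:besov}. Together with Lemma~\ref{L:jumps}, applied to $f-f(0)$, this proves the capacity estimate.
\end{proof}

A truncation makes the bound on the gradient hold at every point.

\begin{thm} \label{T:contour}
Fix $n\ge1$ and $c>0$. There are $r_0>0$ and $L_0\ge1$ with the following property. Let $f=(f_1,\dots,f_n)$ be a tuple in $\H_d$ with $|f_i|\le2$, and let $L\ge L_0$. Then there are a $C^1$ function $\chi:\bB_d\to[0,1]$, constant on $r_0\bB_d$, and a relatively closed set $X \subset \bB_d$ such that
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item $\chi=0$ on $\{|f|\ge c\}$, and $\chi=1$ on $\{|f|\le c/2\}\setminus X$,
\item $|\nabla\chi|\lesssim1$ and $\N|\nabla\chi|\lesssim L$ on $\bB_d$,
\item $\cp X\lesssim\|f-f(0)\|^2/L$.
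\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition~\ref{P:approx} to the real and imaginary parts of the $f_i$. We obtain $v=(v_1,\dots,v_{2n})$ with $\big||v|-|f|\big|\le c/10$. Put
\[
 a=\sum_j|\nabla v_j|, \qquad \mu=\N_{s-1}a, \qquad X=\{\mu\ge L\} ,
\]
and let $\chi=\psi_1(|v|)\,\psi_2(\mu/L)$. Here $\psi_1$ decreases smoothly from $1$ to $0$ on $[0.6c,0.9c]$, and $\psi_2$ does so on $[1,2]$. Then (1) and (3) hold. Since $\mu\lesssim1$ on $r_0\bB_d$, the function $\chi$ is constant there if $L_0$ is large.

By \eqref{E:gradl},
\[
 |\nabla\mu(z)|\lesssim\int a(w)|b_w(z)|^{s-1}\Big(\frac{\delta_z}{\rho(z,w)}\Big)^{1/2}d\tau(w)\lesssim\mu(z) .
\]
So $|\nabla\chi|\lesssim1$. We claim that $\N|\nabla\mu|\lesssim\mu$. By Fubini's theorem, this follows from
\[
 \int\frac{\delta_z^{s+1/2}}{\rho(z,w)^{s-1/2}\rho(z,x)^{s}}\,d\tau(z)\lesssim r^{1-s}, \qquad r=\rho(x,w) .
\]
To see this, consider the region where the smaller of $\rho(z,w)$ and $\rho(z,x)$ is about $t$. The larger is then $\gtrsim r+t$. By \eqref{E:int}, the region contributes $O\big(t^{1/2}(r+t)^{1/2-s}\big)$. Summing over dyadic $t$ proves the claim.

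Let $Q=\{\mu\le2L\}$. Then $\nabla\chi$ vanishes off $Q$, and $|\nabla\chi|\lesssim a+|\nabla\mu|$. Hence $\N|\nabla\chi|\lesssim\mu\le 2L$ on $Q$. For an arbitrary $x \in \bB_d$, choose $x'\in Q$ with $\rho(x,x')\le2\inf_Q\rho(x,\cdot)$. Then $\rho(x',w)\lesssim\rho(x,w)$ for all $w\in Q$. Therefore $\N|\nabla\chi|(x)\lesssim\N|\nabla\chi|(x')\lesssim L$.
\end{proof}

\section{An integral formula} \label{S:formula}

Suppose that a cutoff function varies only where $\Theta_V\ge c$. We show that it agrees on $V$ with an integral of multipliers over the contour. The statement also allows for points at which the relevant functions are merely small. We use the weighted formulas of Berndtsson and Andersson \cite{BA}, in the formalism of \cite{And}.

\begin{prop} \label{P:formula}
Fix $N\ge s$ and $r_0>0$. Let $\chi:\bB_d\to[0,1]$ be $C^1$ and constant on $r_0\bB_d$, with $a=|\nabla\chi|\lesssim1$. Suppose that for each $w\in S=\supp a$ there is a multiplier $g_w$ with $g_w(w)=1$ and $\|g_w\|_M\lesssim1$.

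Then there are a constant $\eta_0>0$ and a measurable family of multipliers $Q_w$, with $\|Q_w\|_M\lesssim1$, such that
\[
 \Big|\chi(z)-\chi(0)-\int a(w)\,b_w(z)^NQ_w(z)\,d\tau(w)\Big|\lesssim\eta\,\N a(z)
\]
whenever $z\in\bB_d$ satisfies $\eta:=\sup_{w\in S}|g_w(z)|\le\eta_0$.
\end{prop}

\begin{proof}
All forms are in the variable $w$, with $z$ as a parameter. Let $\iota$ be contraction with the vector field $2\pi i\sum(w_j-z_j)\partial/\partial w_j$, and put $\fd=\iota-\db$. This is an antiderivation with $\fd^2=0$. Let $\gamma=(2\pi i)^{-1}\partial\log(1/\delta)$. Then $\omega=\db\gamma$ is a constant multiple of the invariant K\"ahler form, and $1+\fd\gamma=b_w(z)^{-1}-\omega$. So the form
\[
 W=(1+\fd\gamma)^{-N}=\sum_{j=0}^d\binom{N+j-1}{j}b_w(z)^{N+j}\omega^j
\]
satisfies $\fd W=0$, and its scalar part is $1$ at $w=z$.

Let $U_0$ be the full Bochner-Martinelli form, for which $\fd U_0=1-[z]$ as currents \cite{And}. Stokes' theorem, applied to $\chi U_0\wedge W$, gives
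\begin{equation} \label{E:koppelman}
 \chi(z)=\int\chi W-\int\db\chi\wedge U_0\wedge W .
\end{equation}
There are no boundary terms, here or below, because $|W|=O(\delta_w^N)$ for fixed $z$ and $N>d$.

Consider the first integral. Taking $\chi=1$ shows that $\int W=1$. The top degree part of $W$ is $C\delta_w^{N-1}\ell_w(z)^{-N-d}dv$, and $\ell_w(z)$ is antiholomorphic in $w$. The function $q(t)=-t^{-d}\int_t^1r^{d-1}(1-r)^{N-1}dr$ satisfies $\sum_j\partial_j\big(w_jq(|w|^2)\big)=\delta_w^{N-1}$ for $w\ne0$. Since $\chi-\chi(0)$ vanishes on $r_0\bB_d$, integration by parts gives
\[
 \int\chi W=\chi(0)-C\int R\chi(w)\,q(|w|^2)\,\ell_w(z)^{-N-d}\,dv(w) .
\]
We have $|q(|w|^2)|\lesssim\delta_w^N$ off $r_0\bB_d$, and $\delta|R\chi|\lesssim a$. So this term has the required form.

For the second integral, we replace $U_0$ by a form whose coefficients are multipliers in $z$. A multiplier $g$ with $g(0)=1$ can be written as $1-\sum z_ih_i$, where $\|h_i\|_M\lesssim\|g\|_M$ \cite[Section 4]{GRS}. Apply this to $g_x\circ\phi_x$, for $x\in S$, and use \eqref{E:mobius}. We obtain a $(1,0)$-form $\sigma_x$, with coefficients in $\M_d$ that do not depend on $w$, such that
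\[
 2\pi i\,\sigma_x(x-z)=1-g_x(z), \qquad \|\sigma_x(\xi)\|_M\lesssim|A_x\xi| \quad (\xi\in\bC^d).
\]
Thus $\iota\sigma_x=m_x-g_x$, where $m_x(w)=1+2\pi i\,\sigma_x(w-x)\in\M_d$. There is a fixed small $r>0$ such that $\|m_x(w)-1\|_M\le1/2$ when $\dist(w,x)<r$.

Choose a maximal $r/4$-separated subset $\{x_j\}$ of $S$. Choose smooth functions $\vartheta_j\ge0$ with uniformly bounded gradients, supported in the balls of radius $r$ about the $x_j$, whose sum is $1$ near $S$. These balls have bounded overlap. Put
\[
 \sigma=\sum_j\vartheta_j\,\sigma_{x_j}/m_{x_j}, \qquad e=\sum_j\vartheta_j\,g_{x_j}/m_{x_j} .
\]
The $\M_d$-valued forms $\sigma$ and $\db\sigma$ are uniformly bounded, and $\iota\sigma=1-e$ near $S$.

Now evaluate at a point $z$ as in the statement. Then $|e|\lesssim\eta$, so $|e|\le1/2$ if $\eta_0$ is small. In particular $z\notin S$, because $\iota\sigma=0$ at $w=z$. Near $S$, the form
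\[
 U=\frac{\sigma}{\fd\sigma}=\sum_{j=0}^{d-1}\frac{\sigma\wedge(\db\sigma)^j}{(1-e)^{j+1}}
\]
satisfies $\fd U=1$. Hence $(U-U_0)\wedge W=\fd(U_0\wedge U\wedge W)$ there. The $(d,d-1)$ component of this form is $\db$-exact. So by Stokes' theorem we may replace $U_0$ by $U$ in \eqref{E:koppelman}.

Deleting the denominators in $U$ changes the integral by $O(\eta\,\N a(z))$. The remaining integrand has the form $a(w)b_w(z)^NQ_w(z)\,d\tau(w)$, where the $Q_w$ are uniformly bounded multipliers.
\end{proof}

\section{Restriction norms and capacity} \label{S:restriction}

For a Blaschke product $B$, the quantity $1-|B(0)|^2$ is controlled by the size of the set $\{|B|<c\}$. Since $\|1\|_V^2=1-\Theta_V(0)^2$, the next theorem is a localized analogue in the ball. We take $V$ finite in order to know in advance that the best constant is finite. The bound that we obtain does not depend on $V$.

\begin{thm} \label{T:restriction}
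Fix $c>0$. Let $V\subset\bB_d$ be finite, and let $Y=\{\Theta_V<c\}$. Then
\[
 \|b_w^{2s+3}\|_V\lesssim[b_w^{s+1}]_Y \qquad (w\in\bB_d).
\]
\end{thm}

\begin{proof}
Put $N=2s+2$. Let $A$ be the least constant such that
\[
 \|\ell_x^N\|_{\phi(V)}\le A\,[\ell_x^s]_{\phi(Y)}
\]
for all $x\in\bB_d$ and all automorphisms $\phi$. The Gram matrices of the normalized kernels of $V$ and of $\phi(V)$ are unitarily equivalent, and $V\subset Y$. Hence
\[
 \|h\|_{\phi(V)}\le C_V\max_{v\in\phi(V)}\delta_v^{1/2}|h(v)|\le C_V[h]_{\phi(Y)} ,
\]
and so $A<\infty$. By \eqref{E:mobius} and \eqref{E:invariance},
\begin{equation} \label{E:apriori}
 \|b_wm_w^N\|_V\le A\,[b_wm_w^s]_Y, \quad\text{where}\quad m_w=b_w\ell_x/\ell_x(w) .
\end{equation}
The case $x=0$ is the desired inequality, so it suffices to show that $A\lesssim1$.

Since $\Theta_{\phi(V)}\circ\phi=\Theta_V$, every pair $(\phi(V),\phi(Y))$ satisfies our hypotheses, with the same $A$. Thus it is enough to fix $\ell=\ell_x$, put $\gamma=[\ell^s]_Y$, and prove that
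\begin{equation} \label{E:absorb}
 \|\ell^N\|_V\le\big(C(d,c)+A/2\big)\gamma .
\end{equation}
We use parameters $0<\ep<1/6$ and $K\ge1$, to be chosen at the end. The implicit constants do not depend on them.

We begin by constructing a contour around $Y$. Split $Y$ into
\[
 Y_1=Y\cap\{|\ell|\ge\ep\} \quad\text{and}\quad Y_2=Y\cap\{|\ell|<\ep\} .
\]
Then $\cp Y_1\le\ep^{-2s}\gamma^2$. So the function $u=1-\exp(-y_{Y_1})$ satisfies $\|u\|\lesssim\ep^{-s}\gamma$, and $|u|>1/2$ on $Y_1$. Apply Theorem~\ref{T:contour} to $u$, with threshold $1/4$ and $L=L_0$, to get $\chi_1$ and $X$. Then $\chi_1=1$ off the closed set $X_1=X\cup\{|u|\ge1/8\}$, and $\cp X_1\lesssim\ep^{-2s}\gamma^2$. If $0\in X_1$, then $\cp X_1=1$ and $\|\ell^N\|_V\le2^N\lesssim\ep^{-s}\gamma$, which suffices. So we assume that $0\notin X_1$.

Let $\chi_2=\psi(|\ell|/\ep)$, where $\psi$ increases smoothly from $0$ to $1$ on $[2,3]$. Its gradient vanishes unless $\delta\le6\ep$, and is $O((\delta/\ep)^{1/2})$ by \eqref{E:gradl}. Hence $\N|\nabla\chi_2|\lesssim1$, by \eqref{E:layer}.

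Put $\chi=\chi_1\chi_2$, $a=|\nabla\chi|$ and $S=\supp a$. Then $a\lesssim1$ and $\N a\lesssim1$. Moreover $\chi=1$ on a fixed ball about $0$, and $\chi=0$ on $Y$. Every $w\in S$ satisfies
\begin{equation} \label{E:onS}
 |u(w)|\le1/4, \qquad |\ell(w)|\ge2\ep, \qquad\text{and either } w\in X_1 \text{ or } |\ell(w)|\le3\ep .
\end{equation}
In particular $S$ misses $Y$. So for $w\in S$ there is $g_w\in J_V$ with $g_w(w)=1$ and $\|g_w\|_M\le2/c$. Proposition~\ref{P:formula}, with $\eta=0$, gives
\begin{equation} \label{E:one}
 1=-\int a(w)\,b_w^{s+2N+1}Q_w\,d\tau(w) \quad\text{on } V.
\end{equation}

Next we damp the function $\ell^N$ on the contour. Let $p=\exp(-Ky_{X_1})$. By Lemma~\ref{L:potential}, both $\|1-p\|$ and $\|\ell^N(1-p^{2d})\|$ are $O(K\ep^{-s}\gamma)$. By \eqref{E:onS},
\begin{equation} \label{E:gain}
 |p(w)|\,|\ell(w)|^{s+2}\lesssim e^{-K}+\ep^{s+2} \qquad (w\in S).
\end{equation}
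Multiply \eqref{E:one} by $\ell^Np^{2d}$. Apply Lemma~\ref{L:synthesis}, taking for $h_w$ the projection of $Q_wb_w^{2N+1}\ell^Np^{2d}$ onto $\H_V$. This gives
\begin{equation} \label{E:sum}
 \|\ell^Np^{2d}\|_V^2\lesssim\int a(w)\,\|b_w^{2N+1}\ell^Np^{2d}\|_V^2\,d\tau(w) .
\end{equation}
Now $b_w^{2N+1}\ell^N=\ell(w)^Nb_w^{N+1}m_w^N$. Also $p^{2d}-(p-p(w))^{2d}$ has multiplier norm $O(|p(w)|)$. So by \eqref{E:apriori},
\begin{equation} \label{E:piece}
 \|b_w^{2N+1}\ell^Np^{2d}\|_V^2\lesssim\E_p(w)+A^2|p(w)|^2|\ell(w)|^{2s+4}\,[b_w^{s+1}\ell^s]_Y^2 .
\end{equation}

Let $w\in S$. On $Y_1$ we have $|u-u(w)|\ge1/4$. On $Y_2$, the triangle inequality for $\rho^{1/2}$ gives $\rho(\cdot,w)\gtrsim\ep$, and so $|b_w|\lesssim\delta_w/\ep$. Therefore
\[
 [b_w^{s+1}\ell^s]_Y^2\lesssim\E_u(w)+(\delta_w/\ep)^{2s+2}\gamma^2 .
\]
By Lemma~\ref{L:energy}, the integral of the right side against $a\,d\tau$ is $O(\ep^{-2s-2}\gamma^2)$, and $\int a\,\E_p\,d\tau\lesssim\|1-p\|^2$. Combining this with \eqref{E:gain}, \eqref{E:sum} and \eqref{E:piece}, we obtain
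\[
 \|\ell^N\|_V\le\|\ell^N(1-p^{2d})\|+\|\ell^Np^{2d}\|_V\lesssim K\ep^{-s}\gamma+A\big(\ep+e^{-K}\ep^{-s-1}\big)\gamma .
\]
Choose $\ep$ small and then $K$ large, depending only on $d$ and $c$. This proves \eqref{E:absorb}.
\end{proof}

\section{The Bezout equation} \label{S:bezout}

In the two propositions of this section, we fix $n\ge1$ and $0<c\le1$. We assume that $V$ is finite, that $f=(f_1,\dots,f_n)$ satisfies $\|f_i\|_M\le1$, and that
\[
 |f|\ge c \quad\text{on}\quad Y=\{\Theta_V<c\} .
\]
All constants depend only on $d$, $n$ and $c$.

\begin{prop} \label{P:step}
There is a constant $\eta>0$ with the following property. For every finite set $E\subset\{|f|\le\eta\}$ there is $G\in\H_d$, vanishing on $V$, such that
\[
 \|G\|^2\lesssim\cp E \quad\text{and}\quad \cp\big(E\cap\{|G|<\tfrac12\}\big)\le\tfrac12\cp E .
\]
\end{prop}

\begin{proof}
Let $L$ be large. Put $\eta=L^{-2}$, $K=2\log L$ and $\gamma^2=K^2\cp E$. We first localize the data near $E$. Let $p=\exp(-Ky_E)$, and define
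\[
 F=(F_1,\dots,F_{n+1})=\big((1-p)f_1,\dots,(1-p)f_n,\,p\big) .
\]
Then $\|F_i\|_M\le2$ and $\|F-F(0)\|\lesssim\gamma$. Moreover $|F|\ge c/2$ on $Y$, and $|F|\le3L^{-2}$ on $E$.

Apply Theorem~\ref{T:contour} to $F$, with threshold $c/4$, to get $\chi$ and $X$. Put $a=|\nabla\chi|$ and $S=\supp a$. Then $\chi=0$ on $V$, and $|F|\le c/4$ on $S$. If $\chi(0)\ne0$, then $|p(0)|\le1/4$ and so $\gamma\gtrsim1$. Thus $\chi(0)\lesssim\gamma$ in all cases.

To deal with the exceptional set, we add the function
\[
 F_0=\big(1-\exp(-y_X)\big)^5 .
\]
It satisfies $\|F_0\|_M\le32$ and $\|F_0\|\lesssim\gamma$, and $|F_0|\ge1/32$ on $X$. The set $E_1=E\cap\{|y_X|>L^{-2/5}\}$ contains $E\cap X$. Since $\cp X\lesssim\gamma^2/L$,
\[
 \cp E_1\lesssim L^{-1/5}\gamma^2 .
\]
On $E\setminus E_1$ we have $\chi=1$, and $|F_i|\lesssim L^{-2}$ for $0\le i\le n+1$.

Let $w\in S$. Either $|F(w)|\ge c/8$ or $w\in X$. So we can choose an index $i=i(w)\ge0$, measurably, with $|F_i(w)|\gtrsim1$. Put $g_w=F_i/F_i(w)$. Since $w\notin Y$, there is also $g_w'\in J_V$ with $g_w'(w)=1$ and $\|g'_w\|_M\le2/c$. Apply Proposition~\ref{P:formula} to the products $g_wg_w'$. We find that
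\[
 G_0=\chi(0)+\int a(w)\,b_w^{3s+3}Q_w\,d\tau(w)
\]
vanishes on $V$, and equals $1+O(1/L)$ on $E\setminus E_1$.

We now alter the integrand so as to control the norm. Let $u_w$ be the projection of $b_w^{2s+3}$ onto $\H_V$, and let $t_w=(1-g_w)^{2d}$. Define
\[
 h_w=t_wb_w^{2s+3}+(1-t_w)u_w, \qquad G=\chi(0)+\int a(w)\,b_w^sQ_wh_w\,d\tau(w) .
\]
On $V$ we have $h_w=b_w^{2s+3}$, so $G$ vanishes there. For $w\in S$ we have $|F-F(w)|\ge c/4$ on $Y$. Hence by Theorem~\ref{T:restriction},
\[
 \|u_w\|^2\lesssim[b_w^{s+1}]_Y^2\lesssim\sum_i\E_{F_i}(w) .
\]
The same bound holds for $\|t_wb_w^{2s+3}\|^2$, by the definition of $g_w$. So Lemma~\ref{L:energy} gives
\begin{equation} \label{E:total}
 \int a(w)\big(\|u_w\|^2+\|h_w\|^2\big)\,d\tau(w)\lesssim L\gamma^2 .
\end{equation}
By Lemma~\ref{L:synthesis}, $\|G\|^2\lesssim L^2\gamma^2$.

It remains to compare $G$ with $G_0$ on $E$. Put $H(z)=\int a(w)|u_w(z)|^2d\tau(w)$ and $E_2=E\cap\{H>L^2\}$. By \eqref{E:total}, $\cp E_2\lesssim\gamma^2/L$. If $z\in E\setminus(E_1\cup E_2)$, then $|1-t_w(z)|\lesssim L^{-2}$ for all $w\in S$. Therefore
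\begin{align*}
 |G(z)-G_0(z)|&\lesssim L^{-2}\int a(w)|b_w(z)|^s\big(1+|u_w(z)|\big)\,d\tau(w)\\
 &\lesssim L^{-2}\big(L+L^{1/2}H(z)^{1/2}\big)\lesssim L^{-1/2} .
\end{align*}
So for large $L$, the set $E\cap\{|G|<1/2\}$ lies in $E_1\cup E_2$. Its capacity is $O(L^{-1/5}(\log L)^2\cp E)$. Fixing a sufficiently large $L$ completes the proof.
\end{proof}

To pass from functions in $\H_d$ to multipliers, we use a theorem of Jury and Martin \cite[Theorem 1.1]{JM}. It states that every $G\in\H_d\otimes\ell^2$ factors as $G=\Psi h$, where $\Psi$ is a contractive column and $h\in\H_d$ is a cyclic vector with $\|h\|\le\|G\|$.

\begin{prop} \label{P:column}
There is a constant $c_1>0$ such that for every finite set $E\subset\{|f|\le\eta\}$, there is a contractive column $\Psi$ with entries in $J_V$ and $|\Psi|\ge c_1$ on $E$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{P:step} to $E$, then to $E\cap\{|G|<1/2\}$, and so on. The capacities decrease geometrically, so the process ends. Collecting the functions and doubling them, we obtain $G_E\in\H_d\otimes\ell^2$, vanishing on $V$, with $|G_E|\ge1$ on $E$ and $\|G_E\|^2\lesssim\cp E$.

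Given $h\in\H_d$, let $G$ be the direct sum of the functions $2^{j+1}G_{E\cap\{|h|>2^j\}}$ for $j\in\bZ$. By Lemma~\ref{L:strong}, there is a constant $C$ such that
\begin{equation} \label{E:majorant}
 G|_V=0, \qquad |G|\ge|h| \text{ on } E, \qquad \|G\|\le C\|h\| .
\end{equation}

Start with $h_0=1$. Given $h_j$, choose $G$ as in \eqref{E:majorant} for $h=h_j$, and factor it as $G=\Psi_jh_{j+1}$. A cyclic vector has no zeros, so $\Psi_j$ vanishes on $V$. Also $\|h_m\|\le C^m$. Thus for $z\in E$,
\[
 \prod_{j<m}|\Psi_j(z)|\ge\frac1{|h_m(z)|}\ge C^{-m}\delta_z^{1/2} .
\]
The column $\Psi=m^{-1/2}(\Psi_j)_{j<m}$ is contractive. By the arithmetic-geometric mean inequality, $|\Psi(z)|\ge C^{-1}\delta_z^{1/(2m)}$ on $E$. Since $E$ is finite, this exceeds $c_1=(2C)^{-1}$ when $m$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $\sum f_ig_i=1$ on $V$, then $g=1-\sum f_ig_i$ belongs to $J_V$. Hence $1\le\sum\|g_i\|_M|f_i|+\|g\|_M\Theta_V$ on $\bB_d$.

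Conversely, suppose that $\|f_i\|_M\le1$ and $|f|+\Theta_V\ge2c$, where we may take $c \le 1$. Replacing $V$ by a subset increases $\Theta_V$, and closed balls of $\M_d$ are compact under pointwise convergence. So it suffices to obtain a uniform bound when $V$ is finite. The standing assumptions of this section then hold.

Take $r<1$ with $V\subset r\bB_d$. Let $E$ be a finite subset of the compact set $\{|z|\le r,\ |f(z)|\le\eta\}$ that is $c_1/4$-dense in it for the pseudohyperbolic metric. Let $\Psi$ be given by Proposition~\ref{P:column}. By the Schwarz lemma, $|\Psi|\ge c_1/2$ on this compact set. So the column $\big(f(rz),\Psi(rz)\big)$ is bounded below on $\bB_d$ by $\min(\eta,c_1/2)$. Its norm is at most $\sqrt{n+1}$, because a dilation is an average of rotations.

Apply Theorem~\ref{T:CSW} to this column, and evaluate at the points $v/r$. We obtain multipliers $g_{i,r}$ of norm at most $C(d,n,c)$ such that
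\[
 \sum_{i=1}^nf_i(v)\,g_{i,r}(v/r)=1 \qquad (v\in V).
\]
A locally uniform limit along a sequence $r\to1$ is the required solution.
\end{proof}

\begin{rem} \label{R:row}
The set $\{|f|\le\eta\}$ in Proposition~\ref{P:column} cannot be replaced by $\{\Theta_V\ge c\}$. For the disc $V=\{z_2=0\}$ in $\bB_2$, we have $\Theta_V(z)=|z_2|(1-|z_1|^2)^{-1/2}$. This tends to $1$ at almost every point of the sphere. A column in $J_V$ has the form $z_2\Psi$, and a comparison of monomials shows that its norm dominates the norm of $\Psi$ in the Hardy space of the sphere. But $|z_2|^{-2}$ is not integrable on the sphere.
\end{rem}

\section{The maximal ideal space} \label{S:corona}

\begin{proof}[Proof of Theorem~\ref{T:spectrum}]
If $\Theta_V(z_\alpha)\to0$, then every cluster point of $(z_\alpha)$ in $M(\M_d)$ annihilates $J_V$. Conversely, let $\kappa\in M(\M_V)$. A finite tuple $f$ in $\ker\kappa$ does not generate $\M_V$. So by Theorem~\ref{T:main}, for each $\ep>0$ there is a point $z$ with $|f(z)|+\Theta_V(z)<\ep$. These points form the desired net. This proves (1), and (2) follows by compactness.

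Suppose that $V$ has the weak embedding property. If $\Theta_V(z_\alpha)\to0$, then there are $v_\alpha\in V$ with $\dist(z_\alpha,v_\alpha)\to0$. By the Schwarz lemma, the two nets have the same limits. So $V$ is dense, by (1).

Suppose instead that $\dist(z_j,V)\ge\ep$ and $\Theta_V(z_j)\to0$. The function $\Theta_V$ is continuous and vanishes only on $V$. So we may assume that $z_j\to\zeta\in\partial\bB_d$. By \cite[Proposition 9.1]{DHS}, we may also assume that $(z_j)$ is an interpolating sequence. Then there are a bounded row $(\theta_j)$ and a bounded column $(\theta_j')$ of multipliers, such that $\theta_j$ and $\theta_j'$ equal $1$ at $z_j$ and vanish at the other points of the sequence \cite[Chapter 9]{AM}. In particular, $\sum|\theta_j\theta_j'|\le C$ on $\bB_d$. These properties pass to subsequences, with the same $C$.

Put $\psi_j=b_{z_j}^2\ell_\zeta/\ell_\zeta(z_j)$. By \eqref{E:mobius}, $\|\psi_j\|_M\le4$ and $|\psi_j|\le2|b_{z_j}|$. So $\psi_j\to0$ uniformly off each neighbourhood of $\zeta$. Each $\psi_j$ is continuous on $\ol{\bB_d}$, equals $1$ at $z_j$, and vanishes at $\zeta$. After passing to a subsequence, we may therefore assume that the sets $\{|\psi_j|>\ep/(4C)\}$ are disjoint. Let $e_j=\theta_j\psi_j\theta_j'$, and define multipliers by
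\[
 f_0=1-\sum_je_j, \qquad (f_1,\dots,f_d)=\sum_je_j\,\phi_{z_j} .
\]
They vanish at every $z_j$.

Given $v\in V$, there is an index $i$ with $\sum_{j\ne i}|e_j(v)|\le\ep/4$. If $|e_i(v)|\le1/2$, then $|f_0(v)|\ge1/4$. Otherwise $|(f_1,\dots,f_d)(v)|\ge\ep/4$, because $|\phi_{z_i}(v)|\ge\ep$. So a cluster point of $(z_j)$ lies in $M(\M_V)$ but not in the closure of $V$.
\end{proof}

Since $\Theta_{V\cup W}\ge\Theta_V\Theta_W$, the weak embedding property is preserved by finite unions. This has the following consequence, with no assumption on how the varieties meet.

\begin{cor} \label{C:union}
If the corona theorem holds for $\M_V$ and for $\M_W$, then it holds for $\M_{V\cup W}$. \qed
\end{cor}

\begin{proof}[Proof of Theorem~\ref{T:algebraic}]
We verify the weak embedding property. By the remark on unions, we may assume that $V=Z\cap\bB_d$, where $Z\subset\bP^d$ is an irreducible projective variety of dimension $k$ and degree $m$. The case $k=d$ is trivial, so let $k<d$. Suppose that $\dist(z_j,V)\ge\ep$. It suffices to show that $\Theta_V(z_j)$ is bounded below along a subsequence.

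Automorphisms of the ball are projective transformations. So each $Z_j=\phi_{z_j}(Z)$ has dimension $k$ and degree $m$, and misses $\ep\bB_d$. Algebraic cycles of fixed dimension and degree form a compact family (see \cite{Chirka}). After passing to a subsequence, the sets $Z_j$ converge in the Hausdorff metric of $\bP^d$ to an algebraic set $Z_\infty$ of dimension $k$, and $0\notin Z_\infty$.

The projective closure of a generic linear subspace $\Lambda\subset\bC^d$ of dimension $d-k-1$ misses $Z_\infty$. Hence a fixed neighbourhood of it misses $Z_j$ for all large $j$. Let $P:\bC^d\to\bC^{k+1}$ be a linear map with kernel $\Lambda$. For large $j$, the set $P(Z_j\cap\bC^d)$ is a hypersurface of degree at most $m$ that misses a fixed ball $\ep'\bB_{k+1}$. Let $q_j$ be its defining polynomial, normalized by $q_j(0)=1$. Factoring $q_j$ on lines through $0$ shows that $|q_j|\le2^m$ on $\ep'\bB_{k+1}$. So its coefficients are bounded independently of $j$.

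The functions $q_j\circ P\circ\phi_{z_j}$ therefore form a bounded sequence in $J_V$, and they take the value $1$ at $z_j$.
\end{proof}

\begin{eg}
Let $b(z)=(z-r)/(1-rz)$, where $0<r<1$, and let $V$ be the image of $\bD$ under $z\mapsto(z^2,b(z)^2)/\sqrt2$. The boundary of this disc crosses itself, and $\M_V$ is a proper subalgebra of $\Hinf(V)$ that is not isomorphic to $\Hinf$ \cite[Section 5]{DHS}. Since $V$ is the intersection of a rational curve with $\bB_2$, the algebra $\M_V$ has no corona.
\end{eg}

In the disc, $\pi(M(\M_V))=\ol V$ for every variety, whether or not there is a corona. We end by showing that in higher dimensions the set in Theorem~\ref{T:spectrum}(2) can be larger than $\ol V$.

\begin{eg}
Put $u=2z_1z_2$. Composition with $u$ embeds the space $\mathcal D$ on the disc with kernel $(1-z\bar w)^{-1/2}$ isometrically into $\H_2$. Choose $r_j\uparrow1$ so fast that some nonzero function in $\mathcal D$ vanishes at every $r_j$ \cite{ShSh}. The curve $\Gamma_j=\{u=r_j\}\cap\bB_2$ is an annulus containing the points $\pm x_j$, where $x_j=\sqrt{r_j/2}\,(1,1)$.

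Take a sequence of distinct points of $\Gamma_j$, within Euclidean distance $1/j$ of $x_j$, that converges to $x_j$. A multiplier vanishing on this sequence vanishes on $\Gamma_j$. So by a normal families argument, a long enough initial segment $V_j$ satisfies $\Theta_{V_j}(-x_j)<1/j$. Let $V=\bigcup V_j$.

This set is a variety. Indeed, let $z\notin V$. Since zeros can be divided out in $\mathcal D$, there is a function in $\H_2$ that is nonzero at $z$ and vanishes on every $\Gamma_j$ not containing $z$. If $z\in\Gamma_j$, multiply it by a polynomial that vanishes on $V_j$ but not at $z$. Thus $V$ is a common zero set of functions in $\H_2$, and hence of multipliers \cite[Proposition 2.1]{DRS}.

The only limit point of $V$ is $\zeta=(1,1)/\sqrt2$. But $\Theta_V(-x_j)\to0$, so $\M_V$ has characters over the antipodal point $-\zeta$.
\end{eg}

\end{document}
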